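# Half-space depth and the Cramér transform: the typical gap, the exact maximal gap, and sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pafis proved that for a convex body $K\subset\mathbb R^n$ the gap $\Delta_K=-\log q_K-\Lambda_K^*$ between logarithmic half-space depth and the Cramér transform lies between $0$ and $\frac12\log n+C$. We prove that for *every* convex body, $\Delta_K=\frac12\log n+O(1)$ outside a set of relative volume $e^{-n}$. This follows from a two-sided estimate for the distribution of the gap, valid for all log-concave measures. We also show that the supremum of the gap over all bodies and points is exactly $\log(e^nn!/n^n)$, and we find the least possible depth at each value of $\Lambda_K^*$. For log-concave measures we prove that the number of samples needed to capture a point $x$ in their convex hull is of order $n/q(x)$, closing a gap of a factor $n$. Finally, we exhibit convex bodies whose random polytopes have no sharp volume threshold.

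## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb R^n$ with a log-concave density $f$, and let $U$ be the interior of its support. Put
$$\Lambda(\theta)=\log\int e^{\langle\theta,y\rangle}d\mu(y),\qquad \Lambda^*(x)=\sup_\theta\{\langle\theta,x\rangle-\Lambda(\theta)\}.$$
The half-space depth $q(x)$ is the infimum of $\mu(H)$ over closed half-spaces $H\ni x$. We study the **gap**
$$\Delta(x)=-\log q(x)-\Lambda^*(x)\ge0,\qquad x\in U.$$
Let $P_N$ be the convex hull of $N$ independent samples from $\mu$, and let $N_\mu(x)$ be the least $N$ with $\mathbb P(x\in P_N)\ge\frac12$.

A subscript $K$ refers to the uniform probability measure $\mu_K$ on a convex body $K$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $\asymp$ means equality up to such constants.

### Previous results

Brazitikos, Giannopoulos and Pafis [BGP] proved $\Delta_K\le C\sqrt n$. Brazitikos and Chasapis [BC] proved, for all log-concave measures,
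$$e^{-\Lambda^*(x)}\le \frac{(2q(x))^t}{1-t},\qquad 0<t<1. \tag{1.1}$$
The main theorem of Pafis [P] is
$$0\le\Delta_K(x)\le\tfrac12\log n+C, \tag{1.2}$$
and he showed that the term $\frac12\log n$ is needed for the Euclidean ball.

The strongest comparison I know of is due to Giannopoulos and Pafis [GP, Theorem 1.3]. For $x\in U$ let $\theta=\nabla\Lambda^*(x)$ and $J(x)=\langle\nabla^2\Lambda(\theta)\theta,\theta\rangle^{1/2}$. Then, with an absolute constant $C_0$,
$$|\Delta(x)-\log(1+J(x))|\le C_0. \tag{1.3}$$
For convex bodies $J\le\sqrt n$ (Chewi [C], sharpening Bubeck and Eldan [BE]). However, (1.3) does not say how large $J$ actually is, and the lower bound for $J$ in [P] is only a constant. So for a general body these results locate the gap only within the window (1.2).

For sampling, Hayakawa, Lyons and Oberhauser [HLO] proved, for arbitrary probability measures,
$$\tfrac12\le N_\mu(x)q(x)\le3n+1. \tag{1.4}$$
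From this, [P, Theorem 1.2] deduces $\frac12e^{\Lambda_K^*}\le N_K\le Cn^{3/2}e^{\Lambda_K^*}$.

### New results

**Theorem 1.** *Let $K\subset\mathbb R^n$ be any convex body.*

*(a) For every $t\ge0$,*
$$\mu_K\Big\{x:\ \big|\Delta_K(x)-\tfrac12\log n\big|>C+t\Big\}\le e^{-n(1+t)}.$$
*In particular, $\int(-\log q_K)\,d\mu_K=\int\Lambda_K^*\,d\mu_K+\frac12\log n+O(1)$.*

*(b) For every $x\in\operatorname{int}K$,*
$$\Delta_K(x)<\log\frac{e^n\,n!}{n^n}<\frac12\log(2\pi n)+\frac1{12n}.$$
*The first bound is best possible in every dimension.*

So the upper bound in (1.2) is an equality up to $O(1)$ for all bodies, at all but an exponentially small fraction of points. Some exceptional set is unavoidable, since $\Delta_K\le1$ at the centroid. The next theorem determines its size, which on the exponential scale is the same for all log-concave measures.

**Theorem 2.** *For every log-concave $\mu$ on $\mathbb R^n$ and every $r$ with $C\le r\le\sqrt n$,*
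$$\Big(\frac{cr}{\sqrt n}\Big)^n\le\mu\{\Delta\le\log r\}\le\Big(\frac{Cr}{\sqrt n}\Big)^n.$$
*The upper bound holds for all $r>0$.*

Theorem 1(b) comes from an inequality that is exact at every level. For real $m\ge1$ let $B$ have density $mb^{m-1}$ on $[0,1]$, and set
$$\Psi_m(p)=\sup_{t\ge0}\big\{-tp^{1/m}-\log\mathbb Ee^{-tB}\big\},\qquad p_m=\Big(\frac m{m+1}\Big)^m.$$
For $p\le p_m$ this is the Cramér transform of $B$ at $p^{1/m}$, and it vanishes for $p\ge p_m$. So $\Psi_m$ is a decreasing bijection from $(0,p_m]$ onto $[0,\infty)$. We write $\Psi_m^{-1}$ for its inverse.

Recall that $\mu$ is $1/m$-concave if $\mu^{1/m}$ is concave under Minkowski combinations of compact sets of positive measure. By the Brunn–Minkowski inequality, $\mu_K$ is $1/n$-concave.

**Theorem 3.** *(a) If $\mu$ is $1/m$-concave and $x\in U$, then*
$$q(x)\ge\Psi_m^{-1}(\Lambda^*(x))\qquad\text{and}\qquad q(x)>\frac{m^m}{e^m\,\Gamma(m+1)}\,e^{-\Lambda^*(x)}.$$

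*(b) Let $\mu=\mu_K$ and $m=n$. The first inequality is an equality if $K$ is a cone and $x$ lies on the segment from its apex to its centroid. For $x$ other than the centroid, these are the only equality cases.*

*(c) For every log-concave $\mu$, (1.1) holds with $q$ in place of $2q$. Hence $\Lambda^*(x)\ge I-1-\log I$ whenever $I=-\log q(x)\ge1$. The standard exponential law gives equality at every $x\ge1$.*

At the centroid, (a) is Grünbaum's inequality [G].

Next, the upper bound in (1.4) gives the correct order for all log-concave measures at all points.

**Theorem 4.** *For every log-concave $\mu$ on $\mathbb R^n$ and every $x\in U$,*
$$N_\mu(x)\asymp\frac n{q(x)}.$$
*Consequently, for every convex body, $N_K(x)\asymp n^{3/2}e^{\Lambda_K^*(x)}$ outside a set of $\mu_K$-measure at most $e^{-n}$.*

Finally, [BGP] raised the question whether $\mathbb E\mu(P_N)$ always has a sharp threshold in $\log N$. Their approach requires
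$$\beta(\mu)=\operatorname{Var}_\mu(\Lambda^*)/(\mathbb E_\mu\Lambda^*)^2$$
to be small. Pafis [P, Theorem 1.6] obtained a sharp threshold for bodies with $\mathbb E\Lambda_K^*/n\to\infty$. That hypothesis cannot be dropped.

**Theorem 5.** *For $n\ge2$ let*
$$K=\Big\{(s,y)\in\mathbb R\times[-1,1]^{n-1}:\ s^2+\frac{|y|^2}{n-1}\le1\Big\}.$$
*Then $\beta(\mu_K)\ge c$. Moreover, for every $\alpha\ge C$,*
$$\tfrac14\le\mathbb E\mu_K(P_N)\le1-\tfrac14e^{-4\alpha-8}\qquad\text{whenever }e^{Cn}\le N\le e^{\alpha n}.$$

For these bodies, $\mathbb E\mu_K(P_N)\to0$ forces $\log N=O(n)$, while $\mathbb E\mu_K(P_N)\to1$ forces $(\log N)/n\to\infty$. So there is no sharp threshold around any sequence.

## 2. Tools

We write $\omega_k$ for the volume of the Euclidean unit ball in $\mathbb R^k$; it satisfies $\omega_k\le(2\pi e/k)^{k/2}$. "Isotropic" means centered with identity covariance. Marginals and convolutions of log-concave densities are log-concave. The quantities $q,\Lambda^*,J,N_\mu$ are invariant under invertible affine maps. We use the following known facts.

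**(F1) Tilts** (see [GP, Proposition 2.3]). The set $\Omega=\{\Lambda<\infty\}$ is open and convex. For $\theta\in\Omega$, the measure $\mu_\theta$ with density $f_\theta=e^{\langle\theta,\cdot\rangle-\Lambda(\theta)}f$ has mean $x_\theta=\nabla\Lambda(\theta)$ and covariance $\Sigma_\theta=\nabla^2\Lambda(\theta)$. The map $\theta\mapsto x_\theta$ is a diffeomorphism of $\Omega$ onto $U$, and $\Lambda^*(x_\theta)=\langle\theta,x_\theta\rangle-\Lambda(\theta)$. Hence, for measurable $\varphi\ge0$,
$$\int\varphi\,d\mu=\int_\Omega\varphi(x_\theta)\,f(x_\theta)\det\Sigma_\theta\,d\theta. \tag{2.1}$$
The use of this change of variables together with isotropic constants goes back to Klartag [K]; see also [KM, GP].

**(F2) The slicing theorem** (Klartag and Lehec [KL]). There is an absolute constant $L$ such that every log-concave probability density $g$ on $\mathbb R^k$ satisfies $\|g\|_\infty\le L^k(\det\operatorname{Cov}g)^{-1/2}$.

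**(F3) Entropy.** For such $g$, the integral $h(g)=-\int g\log g$ converges absolutely. If $\bar x$ is the mean of $g$, then
$$-\log\|g\|_\infty\le-\log g(\bar x)\le h(g)\le\tfrac12\log\det(2\pi e\operatorname{Cov}g).$$
This follows from Jensen's inequality and the fact that Gaussians maximize entropy for a given covariance.

**(F4) Low dimensions.** Every isotropic log-concave density $g$ on $\mathbb R$ or $\mathbb R^2$ satisfies
$$c_1\mathbf 1_{\{|y|\le c_1\}}\le g(y)\le Ce^{-c|y|},$$
with $c_1>0$ absolute. The lower bound and $g\le C$ are in [LV, Theorem 5.14]. For the decay, note that the convex set $\{g\ge c_1/e\}$ contains the ball of radius $c_1$ and has volume at most $e/c_1$. It therefore lies in a ball of absolute radius, and log-concavity along rays gives the bound.

**(F5) Centroid bodies.** Let $X$ be isotropic and log-concave in $\mathbb R^n$, and let $2\le p\le n$. The body $Z_p$ with support function $\theta\mapsto\|\langle\theta,X\rangle\|_p$ satisfies $\operatorname{vol}(Z_p)^{1/n}\le C\sqrt{p/n}$ (Paouris; see [BGVV, Theorem 5.1.17]). The Bourgain–Milman inequality [BM] then gives $\operatorname{vol}(Z_p^\circ)^{1/n}\ge c/\sqrt{pn}$ for the polar body. By Borell's lemma, $\|\langle\theta,X\rangle\|_k\le C\frac kp\|\langle\theta,X\rangle\|_p$ for $k\ge p$ [BGVV, §2.4].

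### A normalization, and a short proof of (1.3)

Fix $x=x_\theta\in U$ and write $J=J(x)$. After an affine change of coordinates, $x=0$, the measure $\nu=\mu_\theta$ is isotropic, and $\theta=Je_1$. Then
$$d\mu(y)=e^{-\Lambda^*(x)}e^{-Jy_1}\,d\nu(y). \tag{2.2}$$

For completeness we deduce the Giannopoulos–Pafis estimate. By (F4), $\mu\{y_1\ge0\}\le Ce^{-\Lambda^*(x)}/(1+J)$.

Conversely, let $u$ be a unit vector, and project $\nu$ onto $E=\operatorname{span}(e_1,u)$. The set $\{y\in E:|y|\le c_1,\ J|y_1|\le1\}$ is symmetric and has volume at least $c/(1+J)$ in $E$. Half of it lies in $\{\langle u,y\rangle\ge0\}$. On it the projected density is at least $c_1$, and $e^{-Jy_1}\ge1/e$. So $\mu\{\langle u,y\rangle\ge0\}\ge ce^{-\Lambda^*(x)}/(1+J)$. This proves (1.3).

## 3. The distribution of the gap

The main step is a small-ball estimate for $J$. The difficulty is that the matrix in $J(x_\theta)^2=\langle\Sigma_\theta\theta,\theta\rangle$ depends on $\theta$. We write it as an average of matrices that do not depend on $\theta$, using the classical fact that the sample mean is a sufficient statistic for an exponential family.

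**Proposition 3.1.** *For every log-concave $\mu$ on $\mathbb R^n$ and every $\lambda>0$,*
$$\int e^{-\lambda J^2/2}\,d\mu\le\Big(\frac{8\pi^2eL^4}{\lambda}\Big)^{n/2}.$$
*Consequently $\mu\{J\le r\}\le(\sqrt8\,\pi eL^2\,r/\sqrt n)^n$ for all $r>0$.*

*Proof.* For $z\in U$ define the even log-concave probability density
$$p_z(w)=\frac{f(z+w)f(z-w)}{\int f(z+w')f(z-w')\,dw'},$$
and let $A_z$ be its covariance matrix, which is positive definite. (For $\mu=\mu_K$, it is the uniform density on the Macbeath region $(K-z)\cap(z-K)$.) Put
$$G(\theta)=\int_Uf(z)\sqrt{\det A_z}\;e^{-\lambda\langle A_z\theta,\theta\rangle}\,dz.$$
Integrating the Gaussian in $\theta$ first gives
$$\int_{\mathbb R^n}G(\theta)\,d\theta=(\pi/\lambda)^{n/2}. \tag{3.1}$$

We now bound $G(\theta)$ from below for fixed $\theta\in\Omega$. Let $Y,Y'$ be independent with law $\mu_\theta$, and put $Z=(Y+Y')/2$ and $W=(Y-Y')/2$. The pair $(Z,W)$ has density
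$$2^ne^{2\langle\theta,z\rangle-2\Lambda(\theta)}f(z+w)f(z-w).$$
So, given $Z=z$, the vector $W$ has density $p_z$. Since $W$ is centered with covariance $\Sigma_\theta/2$,
$$\mathbb E\langle A_Z\theta,\theta\rangle=\tfrac12J(x_\theta)^2. \tag{3.2}$$
Let $g$ be the density of $Z$; it is log-concave and positive on $U$. The chain rule for entropy gives
$$h(g)+\mathbb E\,h(p_Z)=h(Z,W)=2h(f_\theta)-n\log2. \tag{3.3}$$
Since $\log f$ is concave and $\log(f/f_\theta)$ is affine on $U$,
$$\mathbb E\log f(Z)\ge\mathbb E\log f(Y)=-h(f_\theta)+\log\frac{f(x_\theta)}{f_\theta(x_\theta)}. \tag{3.4}$$

By (F3), $\sqrt{\det A_z}\ge(2\pi e)^{-n/2}e^{h(p_z)}$. Write $G(\theta)$ as an expectation over $Z$, apply Jensen's inequality, and use (3.2)–(3.4):
$$\begin{aligned}
G(\theta)&\ge(2\pi e)^{-n/2}\,\mathbb E\exp\big(\log f(Z)-\log g(Z)+h(p_Z)-\lambda\langle A_Z\theta,\theta\rangle\big)\\
&\ge(8\pi e)^{-n/2}\,f(x_\theta)\,\frac{e^{h(f_\theta)}}{f_\theta(x_\theta)}\,e^{-\lambda J(x_\theta)^2/2}.
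\end{aligned}$$
By (F3) and (F2),
$$\frac{e^{h(f_\theta)}}{f_\theta(x_\theta)}\ge\|f_\theta\|_\infty^{-2}\ge L^{-2n}\det\Sigma_\theta.$$
Therefore
$$G(\theta)\ge(8\pi eL^4)^{-n/2}\,e^{-\lambda J(x_\theta)^2/2}\,f(x_\theta)\det\Sigma_\theta.$$
Integrating over $\Omega$ and using (2.1) and (3.1) proves the first claim. The second follows from Markov's inequality with $\lambda=n/r^2$. ∎

**Proposition 3.2.** *For $2\le p\le n$ we have $\mu\{J\le2\sqrt p\}\ge(c\sqrt{p/n})^n$.*

*Proof.* We may assume that $\mu$ is isotropic. Let $X\sim\mu$ and
$$\Theta=c_2p\,Z_p^\circ=\{\theta:\|\langle\theta,X\rangle\|_p\le c_2p\}.$$
By (F5), we can fix an absolute $c_2\le\frac12$ such that $\|\langle\theta,X\rangle\|_k\le k/(2e)$ for all $\theta\in\Theta$ and $k\ge p$. Also by (F5), $\operatorname{vol}(\Theta)\ge(c\sqrt{p/n})^n$. As in [KM], expanding the exponential gives, for $\theta\in\Theta$,
$$e^{\Lambda(\theta)}\le\sum_{k\le p}\frac{(p/2)^k}{k!}+\sum_{k>p}2^{-k}\le e^{p/2}+1\le e^p.$$

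Fix $\theta\in\Theta$ and let $\phi(t)=\Lambda(t\theta)$. This function is convex, with $\phi(0)=\phi'(0)=0$ and $\phi(1)\le p$. So $0\le\phi'\le2p$ on $[0,\frac12]$. It follows that
$$\Lambda^*(x_{t\theta})=t\phi'(t)-\phi(t)\le p\qquad(0\le t\le\tfrac12)$$
and
$$4\int_{1/4}^{1/2}J(x_{t\theta})^2\,dt=4\int_{1/4}^{1/2}t^2\phi''(t)\,dt\le2p.$$
By Fubini's theorem, there is $t\in[\frac14,\frac12]$ for which the average of $J(x_{t\theta})^2$ over $\theta\in\Theta$ is at most $2p$. By Markov's inequality, the set $\Theta'=\{\xi\in t\Theta:J(x_\xi)^2\le4p\}$ has volume at least $\frac12\,4^{-n}\operatorname{vol}(\Theta)$.

For $\xi\in\Theta'$ we have $f_\xi(x_\xi)=e^{\Lambda^*(x_\xi)}f(x_\xi)\le e^nf(x_\xi)$. By (F3), $\det\Sigma_\xi\ge(2\pi e)^{-n}f_\xi(x_\xi)^{-2}$. Since $f\le L^n$,
$$f(x_\xi)\det\Sigma_\xi\ge(2\pi e^3L)^{-n}.$$
Integrating over $\Theta'$ and using (2.1) completes the proof. ∎

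**Proof of Theorem 2.** By (1.3), $\Delta\le\log r$ implies $J\le e^{C_0}r$. So Proposition 3.1 gives the upper bound.

For the lower bound, let $3\sqrt2\,e^{C_0}\le r\le\sqrt n$ and put $p=(r/(3e^{C_0}))^2\in[2,n]$. If $J\le2\sqrt p$, then $\Delta\le C_0+\log(3\sqrt p)=\log r$. Now apply Proposition 3.2. ∎

**Remark.** The upper bound in Theorem 2 in turn implies the slicing theorem. Suppose $\mu_K$ is isotropic. Its one-dimensional marginal densities are at most $1$, so Grünbaum's inequality gives $q_K(x)\ge1/e-1/5>e^{-2}$ for $|x|\le1/5$. Hence
$$\frac{5^{-n}\omega_n}{\operatorname{vol}(K)}\le\mu_K\{\Delta_K\le2\}\le\Big(\frac C{\sqrt n}\Big)^n,$$
which bounds the isotropic constant $\operatorname{vol}(K)^{-1/n}$.

## 4. The exact pointwise comparison

The argument compares a marginal with that of a cone, in the spirit of [G].

**Proof of Theorem 3.** By continuity and compactness, there is a unit vector $u$ such that the distribution function $F$ of $V=\langle u,X-x\rangle$, $X\sim\mu$, satisfies $F(0)=q:=q(x)$. Since $x\in U$, the density of $V$ is positive and continuous near $0$. The variable $F(V)$ is uniform on $(0,1)$.

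(a) The function $F^{1/m}$ is concave on $\{F>0\}$ and has a derivative $\gamma>0$ at $0$. The variable $B=F(V)^{1/m}$ has density $mb^{m-1}$. The tangent line at $0$ gives $B\le q^{1/m}+\gamma V$. So for all $t\ge0$,
$$e^{-\Lambda^*(x)}\le\mathbb Ee^{-t\gamma V}\le e^{tq^{1/m}}\,\mathbb Ee^{-tB}. \tag{4.1}$$
Thus $\Lambda^*(x)\ge\Psi_m(q)$, which is the first inequality. For $t>0$,
$$\mathbb Ee^{-tB}<\int_0^\infty mb^{m-1}e^{-tb}\,db=\Gamma(m+1)t^{-m}.$$
Taking $t=mq^{-1/m}$ in (4.1) gives the second inequality.

(b) After an affine map, a cone has apex $0$ and base in $\{y_1=1\}$, with $e_1$ the centroid of the base. Then the first coordinate $X_1$ has density $nb^{n-1}$, and $\mathbb E[X\mid X_1]=X_1e_1$. By Jensen's inequality, $\Lambda(\theta)\ge\Lambda(\theta_1e_1)$. Hence
$$\Lambda^*(be_1)=\Psi_n(b^n)\qquad\text{for }0<b\le\frac n{n+1}.$$
The half-space $\{y_1\le b\}$ shows $q(be_1)\le b^n$, and (a) shows $q(be_1)\ge b^n$. So equality holds.

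Conversely, suppose that equality holds at a point other than the centroid, so that $\Lambda^*(x)=\Psi_n(q)>0$. The supremum defining $\Psi_n(q)$ is attained at some $t>0$, and for this $t$ both inequalities in (4.1) are equalities.

The second equality forces $V=(B-q^{1/n})/\gamma$ almost surely. Let $\ell$ be the width of $K$ in direction $u$. The section of $K$ at height $s\in(0,\ell)$ above its lowest level therefore has $(n-1)$-volume $A(s/\ell)^{n-1}$, where $A\ell/n=\operatorname{vol}(K)$. By compactness, the top section has $(n-1)$-volume at least $A$. The convex hull of the top section and a lowest point is thus a cone in $K$ of volume at least $\operatorname{vol}(K)$, so it equals $K$.

The first equality says that $x$ is the mean of the tilt $\mu_{-t\gamma u}$. This mean lies on the segment from the apex to the centroid.

(c) Now $\log F$ is concave, so $\log F(V)\le\log q+\gamma V$ for some $\gamma>0$. For $0\le t<1$,
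$$e^{-\Lambda^*(x)}\le\mathbb Ee^{-t\gamma V}\le q^t\,\mathbb EF(V)^{-t}=\frac{q^t}{1-t}.$$
Take $t=1-1/I$. For the exponential law and $x\ge1$, we have $I=x$ and $\Lambda^*(x)=x-1-\log x$. ∎

**Proof of Theorem 1.** The inequalities in (b) follow from Theorem 3(a) and Stirling's formula. For the cone above, substituting $s=tb$ and rescaling the integral gives
$$e^{\Delta_K(be_1)}=\inf_{s\ge0}\ e^s\int_0^{1/b}nv^{n-1}e^{-sv}\,dv.$$
As $b\to0$, these convex functions of $s$ converge pointwise on $(0,\infty)$ to $e^sn!\,s^{-n}$, which has a strict minimum at $s=n$. By convexity, the infima converge to $e^nn!/n^n$. So the first bound in (b) is best possible.

For (a), part (b) shows that $\Delta_K-\frac12\log n$ is bounded above by an absolute constant. For the lower deviations, apply the upper bound of Theorem 2 with $r=\sqrt n\,e^{-C-t}$ and $C$ large enough. Integrating the resulting tail bound gives the statement about means. ∎

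## 5. The number of samples needed to capture a point

We prove Theorem 4. By (1.4), it suffices to show $N_\mu(x)\ge cn/q(x)$ for $n\ge2$. The statement about convex bodies then follows from Theorem 1(a).

The idea is that if $x$ is captured by few samples, then by duality some subsample is either large or almost linearly dependent. A change of measure makes a union bound over these subsamples summable.

### Step 1. A change of measure

Use the normalization (2.2), so that $x=0$. Put $d=n-1$ and write points as $(v,w)\in\mathbb R\times\mathbb R^d$. Set
$$z=(1+J)v,\qquad\kappa=\frac{e^{-\Lambda^*(x)}}{1+J}.$$
By (1.3), $\kappa\asymp q(x)$. By (F4), $m_0:=\int e^{-J|v|}d\nu\asymp1/(1+J)$. Define the log-concave probability measure $d\tilde\nu=m_0^{-1}e^{-J|v|}d\nu$.

Write $z_\pm=\max(\pm z,0)$. Since $-Jv=-J|v|+2Jv_-$, (2.2) gives
$$d\mu\le C\kappa\,e^{2z_-}\,d\tilde\nu. \tag{5.1}$$
By (2.2) and (F4),
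$$\int z_+^2\,d\mu\le Ce^{-\Lambda^*(x)}(1+J)^2\int_0^\infty v^2e^{-(J+c)v}\,dv\le C\kappa. \tag{5.2}$$

Let $W$ be the $w$-component of a sample from $\tilde\nu$; it is log-concave. For a unit vector $u\in\mathbb R^d$, the pair $(v,\langle u,w\rangle)$ is isotropic and log-concave under $\nu$. So by (F4), the density of $\langle u,W\rangle$ at $t$ is at most
$$Cm_0^{-1}\int e^{-J|v|-c|v|-c|t|}\,dv\le Ce^{-c|t|}.$$
A density bounded by $C$ has variance at least $c$. Hence there is an absolute constant $a>0$ such that, for all unit $u$,
$$\operatorname{Var}\langle u,W\rangle\ge c,\qquad\mathbb E|W|^2\le Cd,\qquad\mathbb Ee^{8a|\langle u,W\rangle|}\le4. \tag{5.3}$$

### Step 2. Two estimates for independent copies of $W$

For $w_1,\dots,w_k\in\mathbb R^d$ put
$$M(w_1,\dots,w_k)=\max_{|u|\le1}\sum_i|\langle u,w_i\rangle|.$$
Let $W_1,\dots,W_k$ be independent copies of $W$. The unit sphere of $\mathbb R^d$ has a $\frac12$-net with at most $5^d$ points, and the maximum defining $M$ is at most twice the maximum over the net. So (5.3) gives
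$$\mathbb Ee^{4aM(W_1,\dots,W_k)}\le5^d4^k. \tag{5.4}$$

For $\eta\in(0,1]$, let $\mathcal B_k$ be the set of tuples $(w_1,\dots,w_k)$ such that $|\sum_i\lambda_iw_i|\le\eta\sqrt d$ for some Euclidean unit vector $\lambda\in\mathbb R^k$. Put $\pi_k=\mathbb P((W_1,\dots,W_k)\in\mathcal B_k)$.

**Lemma 5.1.** *If $1\le k\le d/2$, then $\pi_k\le(C\eta^{1/4})^d$.*

*Proof.* Let $\mathbf W$ be the matrix with columns $W_1,\dots,W_k$. For fixed $\lambda$ with $|\lambda|\ge\frac12$, the vector $\mathbf W\lambda$ is log-concave, with covariance $|\lambda|^2\operatorname{Cov}W\succeq cI_d$. By (F2) its density is at most $C^d$. So $\mathbb P(|\mathbf W\lambda|\le2\eta\sqrt d)\le(C\eta)^d$. By Fubini's theorem, the random set
$$\mathcal A=\{\lambda\in\mathbb R^k:\ \tfrac12\le|\lambda|\le\tfrac32,\ |\mathbf W\lambda|\le2\eta\sqrt d\}$$
satisfies $\mathbb E\operatorname{vol}(\mathcal A)\le\omega_k(3/2)^k(C\eta)^d$.

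Put $Q=4I_k+\mathbf W^{\mathsf T}\mathbf W/(\eta^2d)$ and $D=\sqrt{\det Q}$. The ellipsoid $\mathcal E=\{\zeta:\langle Q\zeta,\zeta\rangle\le1\}$ has volume $\omega_k/D$. Its points satisfy $|\zeta|\le\frac12$ and $|\mathbf W\zeta|\le\eta\sqrt d$. If a unit vector $\lambda$ witnesses $\mathbf W\in\mathcal B_k$, then $\lambda+\mathcal E\subset\mathcal A$. Therefore
$$\mathbb E\big[\mathbf 1_{\mathcal B_k}/D\big]\le(C\eta)^d.$$
By Hadamard's inequality, independence and (5.3),
$$\mathbb ED\le\prod_{i=1}^k\mathbb E\Big(4+\frac{|W_i|^2}{\eta^2d}\Big)^{1/2}\le(C/\eta)^k.$$
By Cauchy–Schwarz, $\pi_k^2\le\mathbb E[\mathbf 1_{\mathcal B_k}/D]\cdot\mathbb ED\le C^d\eta^{d-k}\le C^d\eta^{d/2}$. ∎

Let $R=5e^6$. By the lemma, we can fix an absolute $\eta$ with $\pi_k\le R^{-d}$ for $k\le d/2$. Since always $\pi_k\le1$, we get
$$\sqrt{\pi_k}\le R^{\,k-d/2}\qquad\text{for all }k\ge1. \tag{5.5}$$

### Step 3. A witness for capture

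Let $(v_i,w_i)$, $1\le i\le N$, be the samples from $\mu$, and put $z_i=(1+J)v_i$.

**Lemma 5.2.** *Suppose $0\in P_N$ and $\sum_{i\le N}(z_i)_+^2\le a^2\eta^2d$. Then there is a nonempty $S\subset\{1,\dots,N\}$ with*
$$(w_i)_{i\in S}\in\mathcal B_{|S|}\qquad\text{and}\qquad\sum_{i\in S}(z_i)_-\le a\,M\big((w_i)_{i\in S}\big). \tag{5.6}$$

*Proof.* Consider $\Phi(\xi,\lambda)=\sum_i\lambda_i(z_i+\langle\xi,w_i\rangle)$, for $\xi\in\mathbb R^d$ with $|\xi|\le a$ and probability vectors $\lambda\in\mathbb R^N$. By the minimax theorem there is a saddle point $(\xi,\lambda)$:
$$\Phi(\xi,\lambda')\le\tau:=\Phi(\xi,\lambda)\le\Phi(\xi',\lambda)\qquad\text{for all admissible }\xi',\lambda'.$$
Choosing $\lambda'$ to represent $0$ as a convex combination of the samples shows that $\tau\ge0$. Let $S$ be the support of $\lambda$.

Minimizing over $\xi'$ gives $\tau=\sum_i\lambda_iz_i-a|\sum_i\lambda_iw_i|$. Hence
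$$a\Big|\sum_{i\in S}\lambda_iw_i\Big|\le\sum_i\lambda_i(z_i)_+\le|\lambda|\,a\eta\sqrt d,$$
which is the first property.

Since $\lambda$ maximizes the linear function $\Phi(\xi,\cdot)$, every $i\in S$ satisfies $z_i+\langle\xi,w_i\rangle=\tau\ge0$. So $(z_i)_-\le|\langle\xi,w_i\rangle|$ for $i\in S$. Summing gives the second property. ∎

### Step 4. The union bound

Fix $S$ with $|S|=k$. The event (5.6) depends only on the samples indexed by $S$. By (5.1), Cauchy–Schwarz, (5.4) and (5.5), its probability is at most
$$(C\kappa)^k\,\mathbb E\big[e^{2aM(W_1,\dots,W_k)}\mathbf 1_{\mathcal B_k}\big]\le(C\kappa)^k\,5^{d/2}2^k\,R^{\,k-d/2}=e^{-3d}(C_1\kappa)^k,$$
where $C_1$ is absolute.

Suppose $N\kappa\le\varepsilon d$. By (5.2) and Markov's inequality, the second hypothesis of Lemma 5.2 fails with probability at most $C\varepsilon/(a\eta)^2$. Therefore
$$\mathbb P(0\in P_N)\le\frac{C\varepsilon}{a^2\eta^2}+e^{-3d}\sum_{k\ge1}\binom Nk(C_1\kappa)^k\le\frac{C\varepsilon}{a^2\eta^2}+e^{-3d+C_1\varepsilon d}.$$
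For a small absolute $\varepsilon$, the right side is at most $\frac14+e^{-2}<\frac12$. Hence $N_\mu(x)>\varepsilon d/\kappa\ge cn/q(x)$. This proves Theorem 4. ∎

## 6. Convex bodies without a sharp threshold

**Proof of Theorem 5.** Put $d=n-1$ and $I=-\log q_K$. Use the Hilbert norm $\|(s,y)\|^2=s^2+|y|^2/d$, and let $A(y)=1-|y|^2/d$.

On the cube we have $0\le A\le\sqrt A\le1$, and $A$ has average $\frac23$. So
$$\tfrac23\,2^n\le\operatorname{vol}(K)\le2^n.$$
A uniform point of $K$ can be written as $X=(T\sqrt{A(Y)},\,Y)$. Here $T$ is uniform on $[-1,1]$ and independent of $Y$. The density of $Y$ with respect to the uniform probability on the cube is at most $\frac32\sqrt A$. Moreover,
$$1-\|X\|^2=A(Y)(1-T^2). \tag{6.1}$$

*The mean of $I$.* Let $x=(s,y)\in\operatorname{int}K$ and $\delta=1-\|x\|\ge(1-\|x\|^2)/2$. The box centered at $x$ with side lengths $\delta$ and $\delta(1-|y_i|)$, $1\le i\le d$, lies in $K$. Every half-space containing $x$ contains at least half of this box. Thus
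$$I(x)\le\log2+n\log\frac4{1-\|x\|^2}+\sum_{i=1}^d\log\frac1{1-|y_i|}.$$
The expectations of $-\log(1-T^2)$, $-\log(1-|Y_i|)$ and $-\log A(Y)$ are bounded by an absolute constant. For the last one, use that $\sqrt A\log(1/A)$ is bounded. By (6.1), there is an absolute constant $C_2$ with
$$\mathbb EI(X)\le C_2n. \tag{6.2}$$

*The upper tail of $I$.* For $x\ne0$ consider the half-space $\{x':\langle x,x'\rangle\ge\|x\|^2\}$, with the inner product of $\|\cdot\|$. Every point $x'\in K$ in this half-space satisfies $\|x'-x\|^2\le1-\|x\|^2$. So the cap has volume at most $2\omega_d\,(d(1-\|x\|^2))^{d/2}$, and
$$q_K(x)\le\tfrac32\Big(\frac{\pi e}2\,(1-\|x\|^2)\Big)^{d/2}.$$
By (6.1), and since $d/2\ge n/4$,
$$I(X)\ge\frac n4\log\frac1{1-T^2}-n.$$
We have $\mathbb P(1-T^2\le\varepsilon)\ge\varepsilon/2$ for $0<\varepsilon\le1$. Therefore, for all $\alpha\ge0$,
$$\mathbb P\big(I(X)\ge(\alpha+1)n\big)\ge\tfrac12e^{-4\alpha-8}. \tag{6.3}$$

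*Conclusion.* By Fubini's theorem, $\mathbb E\mu_K(P_N)=\int\mathbb P(x\in P_N)\,d\mu_K(x)$.

By (6.2), $I\le2C_2n$ on a set of measure at least $\frac12$. On this set, (1.4) gives $N_K(x)\le(3n+1)e^{2C_2n}\le e^{Cn}$. So $\mathbb E\mu_K(P_N)\ge\frac14$ for $N\ge e^{Cn}$.

If $x\in P_N$, then every closed half-space containing $x$ contains a sample, so $\mathbb P(x\in P_N)\le Nq_K(x)$. For $N\le e^{\alpha n}$, this is at most $e^{-n}<\frac12$ on the set in (6.3). Hence $1-\mathbb E\mu_K(P_N)\ge\frac14e^{-4\alpha-8}$.

Finally, Theorem 1(b) gives $I-n\le\Lambda_K^*\le I$. So $\mathbb E\Lambda_K^*(X)\le C_2n$, while (6.3) with $\alpha=C_2+1$ shows that $\Lambda_K^*(X)\ge(C_2+1)n$ with probability at least $c$. Thus $\operatorname{Var}\Lambda_K^*(X)\ge cn^2$, and $\beta(\mu_K)\ge c$. ∎
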